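\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of monotonicity for symmetric two-component Ginzburg--Landau vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Alama and Gao on the monotonicity of symmetric vortices $\psi_\pm=f_\pm(r)e^{in_\pm\theta}$ of a two-component Ginzburg--Landau system. All three cases follow from one comparison lemma for the logarithmic derivatives $f_\pm'/f_\pm$. The proof needs no asymptotic expansion, function spaces or compactness, and no information about the scalar vortex. For positive coupling it gives an explicit range of monotonicity, which is optimal up to a factor depending only on the degrees.
\end{abstract}

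\section{Introduction}

This paper concerns the shape of vortex solutions $\Psi=(\psi_+,\psi_-):\mathbb R^2\to\mathbb C^2$ of the Ginzburg--Landau system
\begin{equation}\label{eqns}
-\Delta\psi_\pm+\left[A_\pm(|\psi_\pm|^2-t_\pm^2)+B(|\psi_\mp|^2-t_\mp^2)\right]\psi_\pm=0 .
\end{equation}
The coefficients are always subject to the hypothesis
\begin{equation*}
A_+,A_->0,\qquad B^2<A_+A_-,\qquad t_+,t_->0. \tag{H}
\end{equation*}
A symmetric (or equivariant) vortex with degree pair $[n_+,n_-]\in\mathbb Z^2$ has the form $\psi_\pm=f_\pm(r)e^{in_\pm\theta}$. With the notation
$$
\Delta_r h=\frac1r(rh')',\qquad V_\pm=A_\pm(f_\pm^2-t_\pm^2)+B(f_\mp^2-t_\mp^2),
$$
its profiles $f_\pm\in C([0,\infty))\cap C^2((0,\infty))$ solve
\begin{equation}\label{radeq}
\left.
\begin{gathered}
\Delta_r f_\pm=\Big(\frac{n_\pm^2}{r^2}+V_\pm\Big)f_\pm\quad\text{for } r>0,\\
f_\pm\ge0,\qquad f_\pm(r)\to t_\pm\ \text{ as } r\to\infty,\\
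f_\pm(0)=0\ \text{ if } n_\pm\ne0,\qquad f_\pm'(0)=0\ \text{ if } n_\pm=0 .
\end{gathered}
\right\}
\end{equation}
Alama and Gao \cite{AG} showed that \eqref{radeq} has exactly one solution. We will not use this fact, since our arguments apply to any solution.

Our aim is a short proof of their monotonicity theorem \cite[Theorem 1.2]{AG}. It is stated there with an unspecified constant $B_0>0$, for which we obtain the value
\begin{equation}\label{B0}
B_0=\min\left\{\frac{A_+n_-^2}{\kappa_+},\ \frac{A_-n_+^2}{\kappa_-}\right\},
\qquad \kappa_\pm=n_\pm^2+\frac43\,(n_\pm^2+3)^2 .
\end{equation}
Note that $B_0^2<A_+A_-$.

\begin{theorem}\label{monotone}
Assume {\rm (H)}, and let $[f_+,f_-]$ solve \eqref{radeq}.
\begin{enumerate}[{\bf (i)}]
\item If $B\le0$, then $f_\pm'\ge0$ on $(0,\infty)$, whatever the degrees.
\item If $B>0$, $n_+\ne0$ and $n_-=0$, then $f_+'\ge0$ and $f_-'\le0$ on $(0,\infty)$.
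\item If $n_+\ne0\ne n_-$ and $0\le B\le B_0$, then $f_\pm'\ge0$ on $(0,\infty)$.
\end{enumerate}
\end{theorem}

Some restriction on $B$ is needed in (iii). By \cite[Theorem 3.2]{AG}, $f_\pm=t_\pm+a_\pm r^{-2}+O(r^{-4})$ at infinity, where
\begin{equation}\label{apm}
a_\pm=\frac{Bn_\mp^2-A_\mp n_\pm^2}{2(A_+A_--B^2)\,t_\pm}.
\end{equation}
So both profiles can increase only if $B\le\min\{A_+n_-^2/n_+^2,\ A_-n_+^2/n_-^2\}$, and \eqref{B0} is optimal up to a factor depending only on the degrees. For example, whatever $t_\pm$ may be, the $[1,1]$ vortex is monotone for $B\le\frac3{67}\min\{A_+,A_-\}$ and is not monotone for $B>\min\{A_+,A_-\}$.

\medskip

In \cite{AG}, parts (i) and (ii) are obtained by testing the differentiated equations with the positive or negative parts of $f_\pm'$ and invoking the positivity of the second variation of the energy. That positivity comes from a Picone identity, as in \cite{ABG}, and the test functions are admissible because of the expansion at infinity. Part (iii) is the most demanding. It uses the expansion uniformly in $B$, which is derived from a comparison principle and four pairs of barriers calculated with computer algebra. It then uses $C^k$ compactness as $B\to0$, the exact order of vanishing at the origin, and the uniqueness and strict monotonicity of the scalar vortex.

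We work instead with $q_\pm=f_\pm'/f_\pm$. Our comparison lemma (Lemma~\ref{comparison}) keeps the idea of testing with positive parts from \cite{AG}, and the division by $f_\pm$ plays the role of the Picone identity. However, the lemma requires only boundedness, so no decay has to be proved. It gives (i) and (ii) at once. The main new point is that it also gives (iii), once the claim $q_+\ge0$ is strengthened to the pair of inequalities
$$
q_+\ge0,\qquad q_-\le K/r^3
$$
with a suitable constant $K$.

The whole proof is contained in Sections~2 and~3 and uses only one-variable calculus and uniqueness for linear ODEs. Section~4 is a supplement, not needed for Theorem~\ref{monotone}, in which the uniform expansion is also given a short proof.

\medskip

For the scalar Ginzburg--Landau equation, the monotonicity and asymptotics of the profile go back to \cite{HH} and \cite{CEQ}. The balanced system, $A_+=A_-$ and $t_+=t_-$, was treated in \cite{ABM}. Part (i) is an ingredient in the nondegeneracy theorem of Duan and Yang \cite{DY}. Han and Zhang \cite{HZ} study \eqref{radeq} by shooting and a fixed point argument. Their Theorem~2.2 asserts monotonicity with no smallness condition on $B$, which by \eqref{apm} cannot hold in that generality. Ignat and Nguyen \cite{IN1} prove a statement of type (ii) for a related system in a ball by moving planes. Passing to the logarithmic derivative is a classical device; see \cite{IN2} for a recent use with the scalar vortex.

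\subsection*{Two-component condensates}

As explained in \cite{AG}, the system \eqref{eqns} describes a mixture of two Bose--Einstein condensates with masses $m_1,m_2$ and coupling constants $g_1,g_2,g_{12}$, where $A_+=g_1m_1/m_2$, $A_-=g_2m_2/m_1$ and $B=g_{12}$. The chemical potentials enter only through $t_\pm$. The range \eqref{B0} is therefore independent of them.

\section{A priori bounds}

Fix a solution of \eqref{radeq}. The functions $f_\pm$ and $V_\pm$ are continuous and bounded on $[0,\infty)$, and by the equations they are smooth on $(0,\infty)$. We omit the subscript in statements which apply to either component.

A zero of $f\geq 0$ in $(0,\infty)$ would be a double zero, and would force $f\equiv0$ by uniqueness for linear ODEs. Hence $f>0$ on $(0,\infty)$, and $q=f'/f$ is well defined. The equation for $f$ gives the two identities
\begin{gather}
q'+\frac qr+q^2=\frac{n^2}{r^2}+V, \label{riccati}\\
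\big((rf')^2\big)'=(n^2+r^2V)\,(f^2)'. \label{square}
\end{gather}
We first collect some rough information at the endpoints.

\begin{lemma}\label{ends}
The functions $q$ and $q'$ are bounded on $[\delta,\infty)$ for each $\delta>0$. If $n=0$, they are bounded on $(0,\infty)$. If $n\ne0$, then $0<rq\le\sqrt{n^2+1}$ for small $r>0$.
\end{lemma}

\begin{proof}
For any $C^2$ function $h$ and any $r\ge1$, there is $\rho\in(r,r+1)$ with $h'(\rho)=h(r+1)-h(r)$. Since $rh'(r)=\rho h'(\rho)-\int_r^\rho s\,\Delta_rh(s)\,ds$, we have
\begin{equation}\label{interp}
|h'(r)|\le4\max_{[r,r+1]}|h|+2\max_{[r,r+1]}|\Delta_rh| .
\end{equation}
So $f'$ is bounded at infinity. As $f\to t>0$, the first assertion follows, using \eqref{riccati} for $q'$.

Near $r=0$, the function $(rf')'=(n^2/r+rV)f$ is bounded if $n=0$ and positive if $n\neq0$. In either case $rf'$ has a limit in $[-\infty,\infty)$ as $r\to0$. The limit is zero because $f$ is bounded.

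If $n=0$, it follows that
\begin{equation}\label{integral}
rf'(r)=\int_0^r sV(s)f(s)\,ds .
\end{equation}
With $M(r)=\max_{[0,r]}f>0$, this gives $|f'(r)|\le CrM(r)$, and so $M(r)\le f(0)+Cr^2M(r)$. Thus $f(0)>0$ and $q=O(r)$, and $q'$ is bounded near $0$ by \eqref{riccati}.

If $n\ne0$, then $rf'$ increases from zero, so $f'>0$ for small $r$. By \eqref{square}, $((rf')^2)'\le(n^2+1)(f^2)'$ for small $r$, and we integrate from $0$.
\end{proof}

The next lemma is needed only for part (iii).

\begin{lemma}\label{bounds}
Let $n_+\ne0\ne n_-$ and $0\le B\le B_0$, and set $\gamma_\pm=4(n_\pm^2+2)$. Then
$$
0\le A_\pm(t_\pm^2-f_\pm^2)\le\frac{\gamma_\pm}{r^2}\qquad\text{for all } r>0 .
$$
\end{lemma}

\begin{proof}
Let $m=\sup(f_-^2-t_-^2)\ge0$. By the symmetry between the components, it suffices to prove that
\begin{equation}\label{lower}
A_+(t_+^2-f_+^2)\le Bm+\frac{\gamma_+}{r^2}
\end{equation}
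and that $m=0$.

{\bf Step 1:} Proof of \eqref{lower}. Set $\mu=A_+t_+^2-Bm$, so that $V_+\le A_+f_+^2-\mu$. If $\mu\le0$, then \eqref{lower} is trivial. Otherwise let $R^2=(n_+^2+2)/\mu$ and $x=R^2/r^2$. Then \eqref{lower} reads $A_+f_+^2\ge\mu(1-4x)$, which is clear for $r\le R$. Since $(1-x)^4\ge1-4x$, it remains to show that
$$
f_+\ge\phi:=\sqrt{\mu/A_+}\,(1-x)^2\qquad\text{for } r>R .
$$
For $r>R$ we have
$$
\frac{r^2\Delta_r\phi}{\phi}=\frac{16x^2-8x}{(1-x)^2}=\frac{2(3x-1)^2}{(1-x)^2}-2\ge-2 .
$$
The ratio $\phi/f_+$ vanishes at $R$, and its limit at infinity is at most $1$. If it exceeds $1$ somewhere, it has an interior maximum $\sigma>1$. At that point $\sigma f_+-\phi$ attains its minimum value zero, so $\Delta_r\phi/\phi\le\Delta_rf_+/f_+$. As $f_+<\phi$ there, we get the contradiction
$$
-2\le n_+^2+r^2V_+<n_+^2+r^2\mu\left[(1-x)^4-1\right]\le n_+^2-r^2\mu x=-2 .
$$

{\bf Step 2:} Suppose that $m>0$. Since $f_-(0)=0$, the maximum of $f_-$ is attained at some $r\in(0,\infty)$. At that point \eqref{radeq} and \eqref{lower} give
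$$
0\ge\frac{n_-^2}{r^2}+A_-m-B(t_+^2-f_+^2)
\ge\Big(n_-^2-\frac{B\gamma_+}{A_+}\Big)\frac1{r^2}+\Big(A_--\frac{B^2}{A_+}\Big)m .
$$
The right side is positive, by (H) and because $B\gamma_+\le B\kappa_+\le A_+n_-^2$. Hence $m=0$.
\end{proof}

\section{Monotonicity}

Define the linear operators
$$
L_\pm w=-\frac{(rf_\pm^2w')'}{rf_\pm^2}+\frac{w}{r^2}+2A_\pm f_\pm^2w
=-\Delta_rw-2q_\pm w'+\frac{w}{r^2}+2A_\pm f_\pm^2w .
$$
Since $V_\pm'=2A_\pm f_\pm^2q_\pm+2Bf_\mp^2q_\mp$, the derivative of \eqref{riccati} is
\begin{equation}\label{qeq}
L_\pm q_\pm+2Bf_\mp^2q_\mp=\frac{2n_\pm^2}{r^3}.
\end{equation}
The potentials $V_\pm$, whose sign we do not control, are absent from \eqref{qeq}. This leads to the following comparison lemma.

\begin{lemma}\label{comparison}
Let $w_\pm\in C^2((0,\infty))$. For each choice of sign, suppose that on the set $\{w_\pm>0\}$ the product $w_\pm w_\pm'$ is bounded and
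$$
E_\pm:=L_\pm w_\pm-2|B|f_\mp^2w_\mp\le0 .
$$
Then $w_+\le0$ and $w_-\le0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $v_\pm=\max\{w_\pm,0\}$ and $J=\sum_\pm rf_\pm^2v_\pm w_\pm'$. Then $J$ is locally Lipschitz and $|J(r)|\le Cr$. Using $v_\pm E_\pm\le0$ and $w_\mp\le v_\mp$, we find that almost everywhere
\begin{multline*}
J'\ge\sum_\pm rf_\pm^2\Big((v_\pm')^2+\frac{v_\pm^2}{r^2}\Big)\\
+2r\left[A_+f_+^4v_+^2-2|B|f_+^2f_-^2v_+v_-+A_-f_-^4v_-^2\right].
\end{multline*}
The square bracket is nonnegative by (H). Therefore
\begin{equation}\label{flux}
J'\ge\sum_\pm rf_\pm^2\Big((v_\pm')^2+\frac{v_\pm^2}{r^2}\Big)\ge\frac{2|J|}{r}.
\end{equation}
So both $J$ and $J/r^2$ are nondecreasing. The first tends to zero as $r\to0$, so $J\ge0$. The second tends to zero as $r\to\infty$, so $J\le0$. Thus $J\equiv0$, and \eqref{flux} gives $v_\pm\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monotone}]
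In each case we choose $w_\pm$, compute $E_\pm$ from \eqref{qeq}, and apply Lemma~\ref{comparison}. The boundedness hypothesis always follows from Lemma~\ref{ends}. Indeed, for each $w$ chosen below, $w$ and $w'$ are bounded away from the origin. Near the origin they are bounded if the corresponding degree is zero, and otherwise $w<0$ there.

\medskip

{\bf (i)} Take $w_\pm=-q_\pm$. Since $|B|=-B$, we have $E_\pm=-2n_\pm^2/r^3\le0$. Hence $q_\pm\ge0$.

\medskip

{\bf (ii)} Take $w_+=-q_+$ and $w_-=q_-$. Then $E_+=-2n_+^2/r^3\le0$ and $E_-=2n_-^2/r^3=0$. Hence $q_+\ge0\ge q_-$.

\medskip

{\bf (iii)} Take
$$
w_+=-q_+,\qquad w_-=q_--\frac K{r^3},\qquad\text{where } K=\frac{\kappa_-}{A_-t_-^2}.
$$
Then
$$
\frac{r^3}2E_+=BKf_-^2-n_+^2,\qquad
\frac{r^3}2E_-=n_-^2-\frac{r^3}2L_-\Big(\frac K{r^3}\Big).
$$
By Lemma~\ref{bounds} and \eqref{B0}, $BKf_-^2\le B\kappa_-/A_-\le n_+^2$, so $E_+\le0$.

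Next let $z=K/r^2$. Lemma~\ref{bounds} gives $A_-Kf_-^2\ge\kappa_--4(n_-^2+2)z$. On the set $\{w_->0\}$ we also have $rq_->z$, and therefore
\begin{align*}
\frac{r^3}2L_-\Big(\frac K{r^3}\Big)&=-4z+3z\,rq_-+A_-Kf_-^2\\
&\ge3z^2-4(n_-^2+3)z+\kappa_-
=3\Big(z-\frac23(n_-^2+3)\Big)^2+n_-^2 .
\end{align*}
So $E_-\le0$ on this set, and Lemma~\ref{comparison} yields $q_+\ge0$. Exchanging the two components gives $q_-\ge0$.
\end{proof}

\section{Asymptotics}

The proof of Theorem~\ref{monotone} is complete. Our remark on the optimality of $B_0$ relied on the expansion of \cite[Theorem 3.2]{AG}, so we add a short proof of that result as well. It uses the Pohozaev identity (compare \cite{BMR}, \cite{AG}) and the scalar maximum principle. Let $a_\pm$ be as in \eqref{apm}, and set\footnote{When expanded, this is the formula in the arXiv source of \cite{AG}, except that the $B^2$ term of the numerator is printed there with an extra factor $t_\pm^2$.}
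\begin{equation}\label{bpm}
b_\pm=\frac{2}{(A_+A_--B^2)\,t_\pm}\Big(\frac{A_\mp a_\pm}{t_\pm}-\frac{Ba_\mp}{t_\mp}\Big)-\frac{a_\pm^2}{2t_\pm}.
\end{equation}

\begin{theorem}\label{asymptotics}
Fix $[n_+,n_-]$ and a compact set of coefficients $(A_\pm,B,t_\pm)$ satisfying {\rm (H)}. There are constants $C,R$ such that every solution of \eqref{radeq} with coefficients in this set satisfies
$$
\Big|f_\pm-t_\pm-\frac{a_\pm}{r^2}-\frac{b_\pm}{r^4}\Big|\le\frac C{r^6},\qquad
\Big|f_\pm'+\frac{2a_\pm}{r^3}\Big|\le\frac C{r^5}\qquad\text{for } r\ge R .
$$
\end{theorem}

\begin{proof}
All constants below are uniform on the compact set.

{\bf Step 1:} The convergence $f_\pm\to t_\pm$ is uniform. If $B\le0$, then $f_\pm\le t_\pm$ by Theorem~\ref{monotone}(i). If $B>0$ and $f_\pm$ exceeds $t_\pm$ somewhere, then $V_\pm\le0$ at a maximum point of $f_\pm$ (use \eqref{integral} if this point is the origin), so $f_\pm^2\le t_\pm^2+Bt_\mp^2/A_\pm$. Thus $f_\pm$ is uniformly bounded, and by \eqref{interp} so is $f_\pm'$ on $[1,\infty)$. Let
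$$
F=\sum_\pm(f_\pm^2-t_\pm^2)V_\pm,\qquad I(r)=\int_0^rsF(s)\,ds .
$$
By (H), $F\ge c\sum_\pm(f_\pm-t_\pm)^2$ with $c>0$. Choose $N,\Lambda>0$ such that $\sum_\pm n_\pm^2f_\pm^2\le N$ everywhere and $|F'|\le\Lambda$ on $[1,\infty)$. Since $F'=2\sum_\pm V_\pm(f_\pm^2)'$, summing \eqref{square} and integrating from $0$ gives
$$
\frac r2I'-I=\sum_\pm\left[(rf_\pm')^2-n_\pm^2f_\pm^2\right]\ge-N .
$$
So $(I-N)/r^2$ is nondecreasing. It tends to zero at infinity because $F$ does, and hence $I\le N$. For $s\ge r\ge1$ we have $F(s)\ge F(r)-\Lambda(s-r)$, and integration yields $rF(r)^2/(2\Lambda)\le N$. This proves the claim.

{\bf Step 2:} An approximate solution. Let $g_\pm=t_\pm+a_\pm r^{-2}+b_\pm r^{-4}$ and $\beta_\pm=a_\pm^2+2t_\pm b_\pm$. Then
$$
\frac{\Delta_rg_\pm}{g_\pm}=\frac{4a_\pm}{t_\pm r^4}+O(r^{-6}),\qquad
g_\pm^2-t_\pm^2=\frac{2t_\pm a_\pm}{r^2}+\frac{\beta_\pm}{r^4}+O(r^{-6}).
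$$
The definitions \eqref{apm} and \eqref{bpm} say precisely that
$$
n_\pm^2+2A_\pm t_\pm a_\pm+2Bt_\mp a_\mp=0,\qquad A_\pm\beta_\pm+B\beta_\mp=4a_\pm/t_\pm .
$$
For $y=(y_+,y_-)$, put $P_\pm(y)=[A_\pm(y_\pm^2-t_\pm^2)+B(y_\mp^2-t_\mp^2)]y_\pm$. It follows that the vector $W=(f_+-g_+,\,f_--g_-)$ satisfies
\begin{equation}\label{Weq}
\Delta_rW_\pm=\frac{n_\pm^2}{r^2}W_\pm+P_\pm(f)-P_\pm(g)+O(r^{-6}).
\end{equation}

{\bf Step 3:} The error. The Jacobian of $P$ at $(t_+,t_-)$ is
$$
2\begin{pmatrix}A_+t_+^2&Bt_+t_-\\ Bt_+t_-&A_-t_-^2\end{pmatrix},
$$
which is positive definite. By Step 1 there are $c,R>0$ with $W\cdot(P(f)-P(g))\ge c|W|^2$ for $r\ge R$. Then \eqref{Weq} and Young's inequality give
$$
\Delta_r|W|^2\ge2W\cdot\Delta_rW\ge c|W|^2-Cr^{-12}\qquad\text{for } r\ge R .
$$
Enlarge $R$ so that $\Delta_rr^{-12}=144r^{-14}\le\frac c2r^{-12}$ for $r\ge R$. Choose $M\ge2C/c$ so large that $Z=|W|^2-Mr^{-12}$ is nonpositive at $R$. Then $\Delta_rZ\ge cZ$, so $Z$ has no positive maximum in $(R,\infty)$. Since $Z\to0$ at infinity, $Z\le0$, that is, $W=O(r^{-6})$. Now \eqref{Weq} gives $\Delta_rW=O(r^{-6})$, and \eqref{interp} gives $W'=O(r^{-6})$. Both estimates follow.
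\end{proof}

\end{document}
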